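\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newenvironment{rem}
{\par\medskip\refstepcounter{theo}\noindent\textbf{Remark \thetheo\ }}
{\par\hfill$\square$\par\medskip}
\newenvironment{pf}
{\par\medskip\noindent\textbf{Proof}\par\smallskip\noindent}
{\par\hfill$\blacksquare$\par\medskip}

\title{The optimal cost of finding means on compact manifolds}
\author{Claude}
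\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time needed to find a global Fr\'echet mean of an arbitrary
probability measure on a fixed compact Riemannian manifold of dimension $m$.
On every such manifold, a stochastic algorithm fed with independent samples
reaches the accuracy $\eps$ in $\eps^{-\max(2,m/2)}$ operations, up to
logarithms. On spheres and on real, complex and quaternionic projective
spaces, the cost is governed by the codimension $c$ of the cut locus. Up to an
arbitrarily small loss in the exponents, it is $\eps^{-\max(2,m/(c+1))}$ from
samples, and it is $n^{m/c}$ for a high precision mean of $n$ weighted points.
In particular the latter is found in almost linear time on spheres of any
fixed dimension.

Under the strong exponential time hypothesis, the exponents are optimal on each
of these spaces, and the general bound is attained by real projective space.
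The algorithms rely on recursive resampling of the data. The lower bounds come
from encoding a Boolean formula in oscillations of the measure across the cut
locus.
\end{abstract}

{\small
\noindent\textbf{Keywords:} Stochastic algorithms, intrinsic means, compact
Riemannian manifolds, cut locus, global optimization, semi-concavity,
fine-grained complexity.

\smallskip
\noindent\textbf{MSC2020:} first: 62R30, secondary: 60D05, 65C05, 68Q17,
68W20, 53C22, 90C26.}

\section{Introduction}

This paper is concerned with the time needed to find a global mean of a
probability measure $\nu$ on a compact Riemannian manifold $M$. We give
algorithms and lower bounds with matching exponents.

When $\nu$ is carried by a small ball, its mean is unique and gradient methods
find it, see e.g.\ \cite{Afsari,ATV,ADPY}. For a general $\nu$ there may be
many local minima, and much less is known. On the circle the mean of $n$
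points can be located explicitly \cite{HH}, in linear time \cite{MQC}. On
higher dimensional spheres, a branch and bound method is proposed in
\cite{EHW}. On $SO(3)$, the cut loci of the data delimit $\cO(n^3)$ regions in
which the problem is convex \cite{HTDL}. Arnaudon and Miclo
\cite{AMcircle,AM} constructed simulated annealing algorithms which converge
to the global means, in \cite{AM} on every compact manifold and for every
continuous cost. Their inverse temperature $\beta$ grows like the logarithm of
time. Near a non-degenerate minimum the Gibbs measure has an excess cost of
order $1/\beta$, so such a scheme takes a time exponential in $1/\eps$ to reach
the accuracy $\eps$.

On the side of lower bounds, NP-hardness is known for quadratic optimization
on Grassmannians \cite{LLY} and for means in the orbit space $\RR^d/\pm$
\cite{MNW}. In both cases the dimension is part of the input. We know of no
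earlier superlinear lower bound for the computation of means on a fixed
manifold, which is the setting of \cite{AM} and of the present work.

\medskip
Let $M$ be connected, of dimension $m$, with Riemannian distance $\rho$. Given
a continuous cost $\kappa:M\times M\to\RR$, consider
\begin{equation}\label{U}
U:\ M\ni x\mapsto\int_M\kappa(x,y)\,\nu(dy).
\end{equation}
The cost $\rho^p$ leads to $p$-means, and $\rho^2$ to Fr\'echet means. For
$\eps\in(0,1/2)$, a point $x$ is called an \emph{$\eps$-mean} if
$U(x)\le\min_MU+\eps$. We ask a randomized algorithm to return an $\eps$-mean
with probability at least $2/3$, whatever $\nu$ is, in two situations.
\begin{itemize}
\item In the \emph{sampling problem}, as in \cite{AM}, the algorithm only sees
independent random variables of law $\nu$.
\item In the \emph{finite problem}, it receives the $n$ atoms and the $n$
weights of a finitely supported $\nu$. The dependence on $\eps$ should then be
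polylogarithmic.
\end{itemize}
Constants may depend on $M$, on $\kappa$ and on the parameter $\eta$ below,
but never on $\nu$, $n$ or $\eps$. The letter $C$ stands for such a constant,
and $\tO$ hides a fixed power of $\ln(1/\eps)$, or of $\ln(n/\eps)$ in the
finite problem.

Our first result holds on any manifold. We say that $\kappa$ is
\emph{semi-concave} if there are a constant $H$ and finitely many charts,
defined near $[-1,2]^m$ and such that the images of $[0,1]^m$ cover $M$, in
which the functions $x\mapsto\kappa(x,y)-H|x|^2$ are concave and Lipschitz on
$[-1,2]^m$, uniformly in $y$. This is true of $\mathcal{C}^2$ costs, and of
$\rho^p$ for $p\ge2$ (see Chapter~10 of \cite{Villani} for $\rho^2$; the case
$p>2$ follows). In the next statement an operation is an arithmetic operation,
a comparison, a random draw, or the evaluation in a chart of $\kappa(\cdot,y)$
or of one of its supergradients.

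\begin{theo}\label{t1}
On any compact Riemannian manifold and for any semi-concave cost, the sampling
problem can be solved with $\cO(\eps^{-2}\ln(1/\eps))$ samples and
$\tO(\eps^{-\max(2,m/2)})$ operations.
\end{theo}

For comparison, minimizing the empirical version of \eqref{U} over a grid
takes about $\eps^{-2-m/2}$ operations. Theorem~\ref{t1} shows that up to
dimension four, global minimization costs essentially no more than reading the
samples.

To go further we take the geometry into account. Call \emph{model spaces} the
unit spheres $S^m$ and the projective spaces $\KK P^k$, for
$\KK\in\{\RR,\CC,\HH\}$, with their usual metrics. They include $SO(3)$, which
is homothetic to $\RR P^3$, and Kendall's spaces of planar shapes $\CC P^k$.
Let $c$ be the codimension of the cut locus of a point. Thus $c=\dim_\RR\KK$
for $\KK P^k$, and $c=m$ for $S^m$, in which case we set $k=1$. In all cases
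$m=kc$. On model spaces time is counted in bit operations on a random access
machine. Points and weights are given with $\cO(\ln(1/\eps))$ binary digits,
or $\cO(\ln(n/\eps))$ in the finite problem.

\begin{theo}\label{t2}
Let $M$ be a model space, let $\kappa=\rho^p$ with $p>0$ rational, and let
$\eta>0$.
\begin{enumerate}
\item[(i)] The finite problem can be solved in time $\tO(n^{m/c+\eta})$.
\item[(ii)] If $p\ge1$, the sampling problem can be solved in time
$\cO(\eps^{-\max(2,m/(c+1))-\eta})$.
\end{enumerate}
\end{theo}

The main result is that these exponents are the right ones. Recall the strong
exponential time hypothesis (SETH), which goes back to Impagliazzo and Paturi
\cite{IP}, in its randomized form: for each $\delta>0$ there is an integer $q$
such that no bounded error algorithm decides, in time
$\cO(2^{(1-\delta)N})$, the satisfiability of formulas in conjunctive normal
form with $N$ variables and clauses of length at most $q$.

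\begin{theo}\label{t3}
Assume SETH. Let $M$ be a model space, let $\kappa=\rho^2$ and let $\eta>0$.
Then the finite problem cannot be solved in time $\tO(n^{m/c-\eta})$, and the
sampling problem cannot be solved in time
$\cO(\eps^{-\max(2,m/(c+1))+\eta})$.
\end{theo}

The optimal exponents for Fr\'echet means are therefore the following.
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
& $S^m$ & $SO(3)$ & $\RR P^k$ & $\CC P^k$ & $\HH P^k$\\ \hline
exponent of $n$ & $1$ & $3$ & $k$ & $k$ & $k$\\
exponent of $1/\eps$ & $2$ & $2$ & $\max(2,k/2)$ & $\max(2,2k/3)$ &
$\max(2,4k/5)$
\end{tabular}
\end{center}
The exponents on spheres do not depend on the dimension. At the other extreme,
$\RR P^m$ shows that Theorem~\ref{t1} is optimal in every dimension.

Here is where these numbers come from. Away from the diagonal and from the cut
locus the cost is analytic, and the contributions of many data points can be
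merged into a single polynomial. Across the cut locus the cost has a conical
singularity in $c$ variables. An oscillation of $\nu$ at frequency $\lambda$
in these variables can be realized with about $\lambda^c$ atoms, and it
creates in $U$ a wave of amplitude $\lambda^{-c-1}$. A few such waves are
enough to hide a minimum among $\lambda^m$ positions. Taking
$n=\lambda^c$ and $\eps=\lambda^{-c-1}$ gives $n^{m/c}$ and $\eps^{-m/(c+1)}$.

Several tools are borrowed. For costs which are smooth in $x$, bounds like
that of Theorem~\ref{t1} are given by the multilevel Monte Carlo method of
Heinrich and Sindambiwe \cite{HS}. The cut locus rules out this smoothness,
and we replace it by importance sampling in the spirit of \cite{LS}, together
with a pruning rule. Theorem~\ref{t2} combines the local expansions of the
fast multipole method \cite{GR} with the random divide and conquer of
\cite{HW,CS}. The encoding of a formula in a sparse trigonometric polynomial
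by means of distinct primes is due to Plaisted \cite{Plaisted}. The main new
step for the lower bound is Proposition~\ref{wave}, which realizes a
prescribed wave on a flat background with an essentially minimal number of
positive masses.

\smallskip
Sections~\ref{away} and~\ref{across} contain the estimates on the cost of a
model space, first away from the cut locus and then across it. The three
theorems are proved in Sections~\ref{p1}, \ref{p2} and~\ref{p3}.
Section~\ref{p1} can be read independently of the others.

\section{Regularity away from the cut locus}\label{away}

Let $M$ be a model space and $\kappa=\rho^p$. We construct a small family of
cells on which the costs of given data points are almost polynomial.

On $\KK P^k$, seen as $\KK^{k+1}\setminus\{0\}$ modulo right multiplication by
scalars, put $\langle y,x\rangle=\sum_i\bar y_ix_i$ and
\[
s(x,y):=\cos^2\rho(x,y)=\frac{|\langle y,x\rangle|^2}{|x|^2|y|^2}.
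\]
On $S^m$ put $s:=\cos^2(\rho/2)$, and let $\KK$ stand for $\RR^m$. Then
$\kappa=g(s)$, where $g(s):=(\arccos\sqrt s)^p$, multiplied by $2^p$ in the
spherical case. We use the $k+1$ affine charts, such as $z\mapsto[1:z]$, or
the two stereographic charts. In both cases $M$ is covered by the images of
\[
Z:=\{z\in\KK^k:\ |z_j|\le1\text{ for all }j\}.
\]
Fix one chart. A \emph{form} is a map $\ell(z)=b+\sum_ja_jz_j$ from $\KK^k$ to
$\KK$. Here $b\in\KK$ and the $a_j$ are scalars, that is, elements of $\KK$ in
the projective case and real numbers in the spherical case. To each $y\in M$
are attached forms $\ell_0,\dots,\ell_k$ such that
\begin{equation}\label{forms}
\sum_{j=0}^k|\ell_j(z)|^2=1+|z|^2,\qquad
s(z,y)=\frac{|\ell_0(z)|^2}{1+|z|^2}.
\end{equation}
In the projective case they are the coordinates of $(1,z)$ in an orthonormal
basis whose first vector represents $y$. In the spherical case, if $y$ has
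stereographic coordinate $e\tan\alpha$ with $|e|=1$, they are
$\ell_0=z\sin\alpha+e\cos\alpha$ and $\ell_1=z\cos\alpha-e\sin\alpha$. After
moving $y$ by at most $\eps^C$, we can assume that their coefficients are
rationals of logarithmic length. (Rational points are dense in spheres, and a
reflection completes one of them into a rational basis.) We will also need the
\emph{coordinate forms} $z_j+2e_1$, where $e_1$ is the first basis vector of
$\KK$.

Let $\tau$ be the largest power of $2$ such that $\tau^{\min(p,1)}\le\eps$, and
write $|u|_\tau:=\max(|u|,\tau)$ for $u\in\KK$. Set $\theta:=1/100$ and
$\theta':=\theta/(4k)$. By taking a bounded number of points in each dyadic
annulus, we get a set $\cG\subset\KK$ of $\cO(\ln(1/\eps))$ rational points such
that any $u$ with $|u|\le k+4$ satisfies $|u-u'|\le\theta'|u'|_\tau$ for some
$u'\in\cG$. All the forms we use are bounded by $k+4$ on $Z$.

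Let $\cF$ be a finite family of forms. A \emph{cell built on $\cF$} is given by
$k$ forms $f_1,\dots,f_k\in\cF$ with independent linear parts and by
$u_1,\dots,u_k\in\cG$. It is the set
\[
\{z\in\KK^k:\ |f_j(z)-u_j|\le\theta'|u_j|_\tau\text{ for all }j\},
\]
and its \emph{center} $z^0$ is the solution of $f_j(z^0)=u_j$, $1\le j\le k$.
There are at most $(|\cF||\cG|)^k$ such cells. Any form can be written
$\ell=\ell(z^0)+\sum_ja_j(f_j-u_j)$ with scalars $a_j$. We say that $\ell$ is
\emph{quiet} on the cell if
\[
k\theta'\max_j|a_j||u_j|_\tau\le\theta|\ell(z^0)|_\tau.
\]
This can be tested in time $\tO(1)$, and it implies that
\begin{equation}\label{quiet}
|\ell(z)-\ell(z^0)|\le\theta|\ell(z^0)|_\tau
\qquad\text{for all $z$ in the cell.}
\end{equation}
A point $y\in M$ is said to be quiet if its $k+1$ forms are.

\begin{lem}\label{cover}
If $\cF$ contains the coordinate forms, then each $z\in Z$ belongs to a cell
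built on $\cF$ on which all the forms of $\cF$ are quiet.
\end{lem}
\begin{pf}
Choose $f_1,\dots,f_k\in\cF$ maximizing the modulus of the real determinant of
the linear part of the map $(f_j/|f_j(z)|_\tau)_{j}:\KK^k\to\KK^k$. The maximum
is positive thanks to the coordinate forms. Let $\ell\in\cF$, with linear part
equal to that of $\sum_ja_jf_j$. Replacing $f_j$ by $\ell$ multiplies this
modulus by $(|a_j||f_j(z)|_\tau/|\ell(z)|_\tau)^c$. Hence
\[
|a_j||f_j(z)|_\tau\le|\ell(z)|_\tau\qquad\text{for all }j.
\]
Pick $u_j\in\cG$ with $|f_j(z)-u_j|\le\theta'|u_j|_\tau$. The corresponding
cell contains $z$. Since $|\cdot|_\tau$ is $1$-Lipschitz, we have
$|u_j|_\tau\le2|f_j(z)|_\tau$, so that $|a_j||u_j|_\tau\le2|\ell(z)|_\tau$. It
follows that $|\ell(z)-\ell(z^0)|\le2k\theta'|\ell(z)|_\tau$, and in particular
$|\ell(z)|_\tau\le2|\ell(z^0)|_\tau$. Finally
$k\theta'|a_j||u_j|_\tau\le4k\theta'|\ell(z^0)|_\tau
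=\theta|\ell(z^0)|_\tau$.
\end{pf}

Let $D:=\lceil\log_2(1/\eps)\rceil$. Denote by $\cP$ the vector space of the
functions $P(z)/(1+|z|^2)^D$, where $P$ is a real polynomial of degree at most
$2D$ in the $m$ real coordinates of $z$. Its dimension is $\tO(1)$.

\begin{lem}\label{approx}
If $y$ is quiet on a cell, one can compute in time $\tO(1)$ an element of
$\cP$ which differs from $\kappa(\cdot,y)$ by at most $C\eps$ on the
intersection of the cell with $Z$.
\end{lem}
\begin{pf}
Put $A:=|\ell_0|$ and $B:=(\sum_{j\ge1}|\ell_j|^2)^{1/2}$, and let $A_0$, $B_0$,
$s_0$ be the values of $A$, $B$, $s(\cdot,y)$ at the center. By \eqref{quiet},
on the cell,
\[
|A-A_0|\le\theta\max(A_0,\tau),\qquad|B-B_0|\le\theta(B_0+\sqrt k\,\tau).
\]
If $A_0<\sqrt k\,\tau$, then $s\le4k\tau^2$ on the cell by \eqref{forms}. If
$B_0<\sqrt k\,\tau$, then likewise $1-s\le4k\tau^2$. In these cases
$\kappa(\cdot,y)$ is within $C\tau^{\min(p,1)}\le C\eps$ of the constant $g(0)$
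or $g(1)$.

Otherwise the relative variations of $A$ and $B$ are at most $2\theta$. As
$s/(1-s)=A^2/B^2$, this gives $|s-s_0|\le\min(s_0,1-s_0)/10$ on the cell. The
function $\arccos\sqrt s=\frac12\arccos(2s-1)$ is holomorphic, bounded and
without zero in the disc $|s-1/2|<1/2$, so $g$ is holomorphic and bounded
there. This disc contains the disc of center $s_0$ and radius
$\min(s_0,1-s_0)$. By Cauchy's estimates, the Taylor polynomial of $g$ at $s_0$
of degree $D$ makes an error at most $C10^{-D}$. Its composition with
$s(\cdot,y)$ belongs to $\cP$ by \eqref{forms}. The coefficients are bounded by
$\tau^{-CD}$, and power series arithmetic provides them with $\tO(1)$ digits
in time $\tO(1)$.
\end{pf}

Coefficients of elements of $\cP$ will always be rounded to a common
precision of $\tO(1)$ binary digits, so that sums do not increase their length
significantly.

\section{Regularity across the cut locus}\label{across}

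In this section $M$ is a model space and $\kappa=\rho^2$. For a finite signed
measure $\mu$, we call $U_\mu:=\int\kappa(\cdot,y)\,\mu(dy)$ its potential. We
want to prescribe $U_\mu$ with a positive $\mu$ having few atoms.

Fix $o\in M$ and let $dy$ be the uniform probability. Under $dy$, the law of
$s(o,y)$ is the Beta distribution $\varpi$ with parameters $(c/2,m/2)$. Let
$P_j$ be its orthogonal polynomials, normalized by $P_j(1)=1$. The functions
$P_j(s(o,\cdot))$ are the zonal spherical functions of $M$ (see e.g.\
\cite{Gangolli}), whence the Funk--Hecke formula
\begin{equation}\label{FH}
\int_M\kappa(x,y)P_j(s(o,y))\,dy=\gamma_jP_j(s(o,x)),
\qquad\gamma_j:=\int_0^1gP_j\,d\varpi.
\end{equation}

\begin{lem}\label{nonzero}
For all $j\ge0$, the number $\gamma_j$ is a non-zero element of $\QQ(\pi)$.
\end{lem}
\begin{pf}
Up to the factor $4$ of the spherical case,
\begin{equation}\label{series}
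g(s)=\arcsin^2\sqrt{1-s}
=\sum_{i\ge1}\frac{2^{2i-1}}{i^2\binom{2i}{i}}(1-s)^i,
\end{equation}
with uniform convergence on $[0,1]$. By the formula of Rodrigues and $j$
integrations by parts, $\int(1-s)^iP_j\,d\varpi$ vanishes for $i<j$ and has the
strict sign of $(-1)^j$ for $i\ge j$. So $\gamma_j\ne0$. The substitution
$s=\cos^2\alpha$ expresses $\gamma_j$ through integrals over $[0,\pi/2]$ of $1$
and of $\alpha^2$ against trigonometric polynomials with rational
coefficients. These integrals belong to $\QQ[\pi]$.
\end{pf}

\begin{lem}\label{fourier}
There is $\gamma>0$ such that, uniformly for $f$ in a bounded subset of
$\mathcal{C}^\infty_c(\RR^c)$ and for $|\xi|\ge1$,
\[
\int_{\RR^c}|u|f(u)e^{i\xi\cdot u}\,du
=-\gamma f(0)|\xi|^{-c-1}+\cO(|\xi|^{-c-2}).
\]
\end{lem}
\begin{pf}
Outside the origin, the Fourier transform of the tempered distribution $|u|$
is $-\gamma|\xi|^{-c-1}$ with $\gamma>0$, see \cite{GS}. The left hand side is
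its convolution with a function which is bounded in the Schwartz class and has
integral $f(0)$. Split the distribution with a smooth cutoff near the origin.
The compactly supported part gives a rapidly decreasing term. The other part
is a smooth function whose gradient is $\cO((1+|\xi|)^{-c-2})$, and it gives
the announced expansion.
\end{pf}

From now on $M=\KK P^k$ with $k\ge2$, and $o=[1:0]$. We write $x=[1:z]$ and
identify $\KK^k$ with $\RR^m$, whose scalar product is
$v\cdot z=\re\langle v,z\rangle$. For an even integer $J\ge2$, let
\[
\Gamma(x):=\sin^J\rho(o,x)=\big(|z|^2/(1+|z|^2)\big)^{J/2}.
\]
This function is very flat at $o$. It will confine the minimizers without
disturbing the waves.

\begin{pro}\label{wave}
Given $J$, there are constants $C_0,C_1,a>0$ with the following property. Let
$v\in\RR^m$ be a unit vector, $\lambda\ge1$, $\varphi\in\RR$, $b\in[-1,1]$ and
$0<h\le1/\lambda$. Then there are a positive measure $\mu$, with
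$\cO(h^{-c}\ln(2/h))$ atoms and total mass in $[1/C_1,C_1]$, and a function $W$
with $\Gamma/C_1\le W\le C_1\Gamma$, such that on $M$
\begin{equation}\label{far}
U_\mu=C_0+W+\cO(\lambda^{-1}+\lambda h),
\end{equation}
while for $|z|\le1/4$,
\begin{equation}\label{near}
U_\mu(x)=C_0+W(x)+\frac{ab}{\lambda^{c+1}}
\Big(\cos(\lambda v\cdot z-\varphi)+\cO(|z|^2+\lambda^{-1})\Big)
+\cO(h^{c+1}).
\end{equation}
The implied constants depend only on $M$ and $J$. Given the parameters, each
atom and each weight can be computed with $i$ digits in time polynomial in $i$
and $\ln(2/h)$.
\end{pro}
\begin{pf}
\emph{Decomposition into lines.} For $t\in\KK$ and a unit vector $v\in\KK^k$,
let $y(t,v):=[\bar t:v]$. As $t$ varies, this point runs along a projective
line through $o$, which crosses the cut locus of $x$ at $t=-\langle v,z\rangle$.
Indeed
\begin{equation}\label{s}
s(x,y(t,v))=\frac{|t+\zeta|^2}{(1+|t|^2)(1+r)},
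\qquad\zeta:=\langle v,z\rangle,\quad r:=|z|^2.
\end{equation}
Representing the uniform probability by a Gaussian vector of $\KK^{k+1}$, we
see that it is the law of $y(t,v)$ when $v$ is uniform on $S^{m-1}$ and $t$ is
independent, with density proportional to $(1+|t|^2)^{-(m+c)/2}$.

The function $\Gamma$ is a polynomial in $s(o,\cdot)$. By \eqref{FH} and
Lemma~\ref{nonzero}, there is a polynomial $P$ with coefficients in $\QQ(\pi)$
such that $|P|\le1/2$ on $[0,1]$ and such that the potential of
$P(s(o,y))\,dy$ is a positive multiple of $\Gamma$. Define
\[
\psi(t):=\frac{1+P\big(|t|^2/(1+|t|^2)\big)}{(1+|t|^2)^{(m+c)/2}},
\qquad V(x,v):=\int_\KK\kappa(x,y(t,v))\psi(t)\,dt.
\]
Since the uniform probability has a constant potential, there are $C_0,a_1>0$
such that
\begin{equation}\label{average}
\int_{S^{m-1}}V(x,v)\,dv=C_0+a_1\Gamma(x).
\end{equation}

\emph{Smoothness of $V$.} Let $\chi:\KK\to[0,1]$ be smooth, radial and
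non-increasing in $|t|$, equal to $1$ for $|t|\le1/2$ and to $0$ for $|t|\ge1$.
We build it from the exponential function in the usual way, so that it is
computable in polynomial time. Put $\chi_0:=\chi$ and
$\chi_j(t):=\chi(2^{-j}t)-\chi(2^{1-j}t)$ for $j\ge1$. This is a non-negative
partition of unity. Regard $\zeta$ and $r$ in \eqref{s} as independent
variables, with $|\zeta|\le1/4$ and $0\le r\le1/16$. By \eqref{series}, $g$ is
analytic on $(0,2)$.

For $|t|\le1$ we have $s\le25/32$. Since
$g(s)=\pi^2/4+\arcsin^2\sqrt s-\pi\arcsin\sqrt s$, we can write
\begin{equation}\label{cone}
g(s)=\alpha(t,\zeta,r)-|t+\zeta|\,\beta(t,\zeta,r),\qquad
\beta(-\zeta,\zeta,r)=\frac{\pi}{\sqrt{(1+|\zeta|^2)(1+r)}},
\end{equation}
with $\alpha$ and $\beta$ smooth. The change of variable $u=t+\zeta$ shows that
$\int g(s)\chi_0\psi\,dt$ is smooth in $(\zeta,r)$.

For $j\ge1$, set $t=2^ju$. On the support of $\chi_j$ we have $1/4\le|u|\le1$,
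and
\[
s=\frac{|u+2^{-j}\zeta|^2}{(4^{-j}+|u|^2)(1+r)}
\]
stays in a fixed compact subset of $(0,2)$. Therefore
\begin{equation}\label{shell}
2^{jc}\,g(s)\,(\chi_j\psi)(2^ju)
\quad\text{has derivatives $\cO(2^{-jm})$ of each order in $(u,\zeta,r)$.}
\end{equation}
Summing over $j$, we get that for $|z|\le1/4$, $V(x,v)$ is a smooth function
of $(\langle v,z\rangle,|z|^2)$. In particular it is the sum of its Taylor
polynomial of degree $J$ in $z$, whose coefficients are polynomials of degree
at most $J$ in $v$, and of a remainder $\cO(|z|^{J+1})$ which is uniform in
$v$.

\emph{Reduction to finitely many lines.} For any $J'\ge J$, Carath\'eodory's
theorem gives nodes $v_1,\dots,v_I\in S^{m-1}$ and positive weights
$\omega_1,\dots,\omega_I$ which integrate exactly all polynomials of degree at
most $J'$. The moments of the sphere being rational, nodes and weights can be
taken real algebraic. For an orthogonal matrix $R$ of $\RR^m$, consider the
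error
\[
e_R(x):=\sum_i\omega_iV(x,Rv_i)-\int_{S^{m-1}}V(x,v)\,dv.
\]
By the previous step $|e_R(x)|\le C|z|^{J+1}$ for $|z|\le1/4$, with $C$
independent of $J'$ and $R$. So $|e_R|\le a_1\Gamma/2$ on a neighborhood of $o$
which does not depend on $J'$ or $R$. Moreover $V(x,\cdot)$ is bounded and
Lipschitz uniformly in $x\in M$. By polynomial approximation, $e_R$ tends to
$0$ uniformly in $x$ and $R$ as $J'\to\infty$. We fix $J'$, once and for all,
so large that $|e_R|\le a_1\Gamma/2$ on the whole of $M$.

Let now $v$ be the vector of the statement. Choose for $R$ plus or minus a
reflection, with $Rv_1=v$. By \eqref{average},
\[
\sum_i\omega_iV(\cdot,Rv_i)=C_0+W,\qquad
a_1\Gamma/2\le W\le3a_1\Gamma/2.
\]
This is the potential of the measure which has density $\omega_i\psi(t)$ on the
line $y(\cdot,Rv_i)$, for each $i$.

\emph{Adding the wave.} Fix a rational $a_2>0$ with
$2a_2\le\omega_1\min_{|t|\le1}\psi$. On the first line, add the density
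\[
a_2b\,\chi(t)\cos(\lambda\,\re t+\varphi).
\]
We regard it as a part of the piece $\omega_1\chi_0\psi$, which stays above half
of its former value. The added potential is $\cO(1/\lambda)$ on $M$, by an
integration by parts, since $\kappa(x,y(\cdot,v))$ is uniformly Lipschitz. For
$|z|\le1/4$, insert \eqref{cone}. The contribution of $\alpha$ decreases
rapidly in $\lambda$. To the other term apply Lemma~\ref{fourier} in the
variable $u=t+\zeta$, noting that $\chi(-\zeta)=1$ and $\re\zeta=v\cdot z$. The
added potential is found to be
\[
a_2b\,\pi\gamma\,\lambda^{-c-1}
\Big(\cos(\lambda v\cdot z-\varphi)+\cO(|z|^2+\lambda^{-1})\Big).
\]
We take $a:=a_2\pi\gamma$.

\emph{Discretization.} On each line, discard the pieces of index $j$ with
$2^j>1/h$. Their mass is $\cO(h^m)$, which is $\cO(h^{c+1})$ because $m\ge2c$.
Replace each remaining piece by its Riemann sum on the lattice $2^jh\ZZ^c$.
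This defines $\mu$. It is positive, it has the announced mass and number of
atoms, and these atoms and their weights are given by explicit formulas.

For any $x\in M$, the integrand of the piece $j=0$ is
$\cO(\lambda)$-Lipschitz. After rescaling, that of a piece $j\ge1$ is
$\cO(2^{-jm})$-Lipschitz. So the potential changes by $\cO(\lambda h)$, which
proves \eqref{far}.

For $|z|\le1/4$ we use the Poisson summation formula. It bounds the error for
$j=0$ by the sum of the moduli of the Fourier transform of the integrand at
the points $2\pi l/h$, $l\in\ZZ^c\setminus\{0\}$. The cosine only shifts
frequencies by $\lambda\le1/h$. So by \eqref{cone} and Lemma~\ref{fourier},
this sum is at most $C\sum_{l\ne0}(h/|l|)^{c+1}=\cO(h^{c+1})$. For $j\ge1$, the
same formula and \eqref{shell} give an error $\cO(2^{-jm}h^{c+1})$. This proves
\eqref{near}.
\end{pf}

\section{Proof of Theorem \ref{t1}}\label{p1}

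The algorithm explores dyadic boxes, and represents $U$ on each of them by a
list of samples whose length decreases with the size of the box. The point is
that near a minimum, $U$ has little concavity left to be represented.

Work in one of the charts. Put $\phi_y(x):=\kappa(x,y)-H|x|^2$ and
$\Phi:=\int\phi_y\,\nu(dy)$, so that $U=\Phi+H|x|^2$. A \emph{representation} is
a function
\[
G=\text{affine function}+\sum_{y\in A}w_y\phi_y,
\]
where $A$ is a finite list and $w_y\ge0$. We start with the empirical average
of $C\eps^{-2}\ln(1/\eps)$ functions $\phi_y$. By Hoeffding's inequality on a
grid of mesh proportional to $\eps$, it is within $\eps$ of $\Phi$ on
$[-1,2]^m$, with probability as close to $1$ as we wish.

Let $L$ be such that $\sqrt\eps/2<2^{-L}\le\sqrt\eps$. For a dyadic box
$B\subset[0,1]^m$ of center $x_B$ and side $\delta\ge2^{-L}$, denote by $B^+$ and
$2B$ the concentric boxes of sides $3\delta/2$ and $2\delta$. If $B'$ is a child
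of $B$, then $2B'\subset B^+$.

The box $B$ receives a representation $G$ from its parent, or the initial one
if $B=[0,1]^m$. For each $y\in A$, take a supergradient $\xi_y$ of $\phi_y$ at
$x_B$ and set
\[
e_y(x):=\phi_y(x_B)+\xi_y\cdot(x-x_B)-\phi_y(x),\qquad
r_y:=\max_{2B}e_y,\qquad R:=\sum_{y\in A}w_yr_y.
\]
The function $e_y$ is convex and non-negative, so $r_y$ is attained at a vertex
of $2B$. We have $G=G_0-\sum_yw_ye_y$, with $G_0$ affine and known. Let
$K:=2^m(16+2Hm)$.
\begin{itemize}
\item If $R>K\delta^2$, the box $B$ is discarded, along with its descendants.
\item Otherwise we draw $n_\delta:=\lceil C\delta^4\eps^{-2}\ln^3(1/\eps)\rceil$
independent elements $y_i$ of $A$, with probabilities $w_yr_y/R$, and we attach
to $B$ the representation
\[
G_B:=G_0-\frac R{n_\delta}\sum_{i=1}^{n_\delta}\frac{e_{y_i}}{r_{y_i}}.
\]
If $R=0$ we simply take $G_B:=G_0$.
\end{itemize}
The output is the center $x_B$ which minimizes $G_B(x_B)+H|x_B|^2$ among the
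remaining boxes of side $2^{-L}$, in all charts.

Conditionally on the past, $G_B$ has expectation $G$. The functions $e_y/r_y$
are convex with values in $[0,1]$ on $2B$, hence $(C/\delta)$-Lipschitz on
$B^+$. Apply Hoeffding's inequality on a grid of mesh proportional to
$\eps/(\delta(L+1))$. Since $R\le K\delta^2$, we get
\[
\sup_{B^+}|G_B-G|\le\frac{\eps}{L+1}
\]
outside an event of probability at most $\eps^{C'}$, where $C'$ can be made
arbitrarily large through the constant in $n_\delta$. There are
$\cO(\eps^{-m/2})$ boxes. So with probability at least $2/3$, every processed
box satisfies $|G-\Phi|\le2\eps$ on $2B$, and every remaining box satisfies
$|G_B-\Phi|\le2\eps$ on $B^+$. Assume that this event occurs.

\begin{lem}\label{prune}
If a processed box $B$ contains a global minimizer $x^*$ of $U$, then
$U(x_B)\le U(x^*)+Hm\delta^2/2$ and $B$ is not discarded.
\end{lem}
\begin{pf}
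By concavity of $\Phi$,
\[
U(x_B)+U(2x^*-x_B)\le2U(x^*)+2H|x_B-x^*|^2.
\]
As $U(2x^*-x_B)\ge U(x^*)$, the first assertion follows. Let $x$ run over the
$2^m$ vertices of $2B$. Linear terms cancel in a sum over these vertices, so
\begin{align*}
R&\le\sum_x\sum_yw_ye_y(x)=\sum_x\big(G(x_B)-G(x)\big)\\
&\le2^m\big(4\eps+Hm\delta^2\big)+\sum_x\big(U(x_B)-U(x)\big)
\le2^m\big(4\eps+2Hm\delta^2\big).
\end{align*}
Since $\eps\le4\delta^2$, we conclude that $R\le K\delta^2$.
\end{pf}

Thus a box of side $2^{-L}$ containing $x^*$ remains, and the output is a
$(4+Hm/2)\eps$-mean. A box of side $\delta$ requires $\tO(n_{2\delta})$
operations. Summing over the dyadic $\delta\in[2^{-L},1]$, the total is
\[
\tO\Big(\sum_\delta\delta^{-m}\,\delta^4\eps^{-2}\Big)
=\tO\big(\eps^{-2}+\eps^{-m/2}\big).
\]
Dividing $\eps$ by a constant ends the proof of Theorem~\ref{t1}.
\hfill$\blacksquare$

\section{Proof of Theorem \ref{t2}}\label{p2}

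We use the notation of Section~\ref{away}, and treat each chart separately. It
is enough to find a $C\eps$-mean. We rely on the following result of Renegar
\cite{Renegar}: when the number of variables is fixed, one can decide whether
a system of polynomial inequalities with integer coefficients has a real
solution, in time polynomial in the number, the degrees and the bit lengths of
the polynomials.

The algorithm builds a tree of bounded depth. A node consists of a region
$\Omega\subset Z$, a function $P\in\cP$ and a weighted list $A$ of data points,
of total weight at most $1$. It represents $U$ on $\Omega$ by
\[
G:=P+\sum_{y\in A}w_y\kappa(\cdot,y).
\]
At the root, $\Omega=Z$, $P=0$ and $A$ consists of the $n$ data points.

To \emph{split} a node along a family $\cF$ containing the coordinate forms, we
go through the cells built on $\cF$ which meet $\Omega$ and on which all the
forms of $\cF$ are quiet. Each such cell gives a child, whose region is its
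intersection with $\Omega$. The points of $A$ which are quiet on the cell are
removed from the list, and their weighted approximations from
Lemma~\ref{approx} are added to $P$. By Lemma~\ref{cover} the regions of the
children cover $\Omega$, and on each of them $G$ has changed by at most
$C\eps$. There are $\tO(|\cF|^k)$ children, and they are computed in time
\begin{equation}\label{cost}
\tO\big(|\cF|^k(|\cF|+|A|)\big).
\end{equation}

In a \emph{random split} of order $r$, the family $\cF$ is made of the
coordinate forms, of $\cO(r)$ auxiliary forms chosen beforehand, and of the
forms of $r$ points drawn independently and uniformly from $A$. Below, $r$ and
the lengths of all lists are bounded by a fixed power of $n/\eps$.

\begin{lem}\label{net}
For any $C'>0$ there is $\Lambda=\cO(\ln(n/\eps))$ such that, with probability
at least $1-(\eps/n)^{C'}$, all the children of a random split have lists of
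length at most $\Lambda|A|/r$.
\end{lem}
\begin{pf}
Consider all the cells built on the coordinate forms, the auxiliary forms and
the forms of all points of $A$. Their number is at most $(n/\eps)^C$, and they
do not depend on the draw. Suppose that one of them has more than
$\Lambda|A|/r$ points of $A$ which are not quiet. It can give a child only if
the draw avoids all these points. This has probability at most
$(1-\Lambda/r)^r\le e^{-\Lambda}$, and a union bound concludes.
\end{pf}

The tree will have polynomially many nodes. So we can assume that the
conclusion of Lemma~\ref{net} holds at each of them, and stop the algorithm if
it does not.

Once a list has length $\tO(1)$, we perform a \emph{final split}, along the
coordinate forms and the forms of all its points. This takes time $\tO(1)$ and
produces leaves with empty lists. At a leaf, $G$ belongs to $\cP$ and $\Omega$
is defined by a bounded number of quadratic inequalities. Using Renegar's
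algorithm and bisection, first on the value of $G$ and then on the coordinates,
we compute in time $\tO(1)$ the minimum of $G$ over $\Omega$ up to $\eps$, and a
point within distance $\eps^C$ of an $\eps$-minimizer. The regions of the leaves
of all charts cover $M$, and $U$ is uniformly H\"older. Hence, provided that
$|G-U|\le C\eps$ on the region of each leaf, the best leaf gives a
$C\eps$-mean.

\medskip\noindent\emph{The finite problem.} Fix an integer $L\ge1/\eta$ and let
$r:=\lceil n^{1/L}\rceil$. Perform $L$ generations of random splits, without
auxiliary forms, and then the final split. At depth $d\le L$ there are
$\tO(r^{kd})$ nodes, with lists of length $\tO(r^{L-d})$. In particular the
lists at depth $L$ have length $\tO(1)$. The error at the leaves is at most
$C(L+1)\eps$. By \eqref{cost}, the nodes of depth $d<L$ are split in total time
\[
\tO\big(r^{kd}\,r^k\,r^{L-d}\big)\le\tO\big(r^{kL+1}\big),
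\]
and the leaves take time $\tO(r^{kL})$. Since $r^{kL+1}=\cO(n^{k+\eta})$ and
$k=m/c$, this proves~(i).

\medskip\noindent\emph{The sampling problem.} As $p\ge1$, the functions
$\kappa(\cdot,y)$ are uniformly Lipschitz in the chart. Take for data
$n=\cO(\eps^{-2}\ln(1/\eps))$ samples with equal weights. As in
Section~\ref{p1}, the root represents $U$ within $\eps$ with high probability.
Fix an integer $L$. Let $r$ be the smallest power of $2^c$ such that
$r^{L(1+1/c)}\ge1/\eps$, and put $\delta_d:=r^{-d/c}$. We can assume that $\eps$
is small, so that $\tau\le\delta_L$.

We maintain two properties at each node of depth $d\le L$. First, the weights
of its list are equal and their sum $w$ is at most $(\Lambda/r)^d$. Second, the
node has a center $z^0$ such that $|z_j-z^0_j|\le\delta_d$ for all $z\in\Omega$
and all $j$. At the root we take $z^0=0$.

Before splitting a node, we shorten its list. Draw
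\[
n_d:=\big\lceil C\big((\Lambda/r)^d\delta_d/\eps\big)^2\ln(1/\eps)\big\rceil
\]
points $y_i$ independently and uniformly from $A$, and replace $G$ by
\[
P+\sum_{y\in A}w_y\kappa(z^0,y)
+\frac w{n_d}\sum_{i=1}^{n_d}\big(\kappa(\cdot,y_i)-\kappa(z^0,y_i)\big).
\]
The constant terms are absorbed into $P$, and the $y_i$ form the new list. The
differences in the last sum are bounded by $C\delta_d$ on $\Omega$. By
Hoeffding's inequality on an $\eps$-net, $G$ changes by at most $C\eps$ on
$\Omega$, outside an event of probability less than any prescribed power of
$\eps$.

If $d<L$ we then perform a random split of order $r$. The auxiliary forms are
the $z_j-u$, where $u$ runs over a $\delta_{d+1}$-net of the ball of center
$z^0_j$ and radius $\delta_d$ in $\KK$. There are
$\cO((\delta_d/\delta_{d+1})^c)=\cO(r)$ of them. The first property passes to
the children by Lemma~\ref{net}. For the second, let $z^1$ be the center of the
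cell of a child and $z$ a point of its region. Choose $u$ in the net with
$|z_j-u|\le\delta_{d+1}$. By \eqref{quiet} applied to this form,
\[
|z^1_j-u|_\tau\le\frac{|z_j-u|_\tau}{1-\theta}\le2\delta_{d+1},
\qquad\text{and then}\qquad|z_j-z^1_j|\le2\theta\delta_{d+1}\le\delta_{d+1}.
\]
So $z^1$ can serve as the center of the child.

By the choice of $r$ we have $n_L=\tO(1)$, so the final split applies at depth
$L$. The error at the leaves is $\cO(\eps)$. By \eqref{cost}, and charging the
reading of a list to the parent which produced it, the total time is
\[
\tO\Big(r^{k+1}\max_{0\le d\le L}r^{kd}\,r^{-2d(1+1/c)}\eps^{-2}\Big).
\]
The logarithm of the quantity being maximized is affine in $d$. At $d=0$ this
quantity is $\eps^{-2}$, and at $d=L$ it is at most
$r^{kL}=\cO(\eps^{-m/(c+1)})$. For $L$ large enough, the factor $r^{k+1}$ and
the logarithms are $\cO(\eps^{-\eta})$. This proves~(ii).
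\hfill$\blacksquare$

\section{Proof of Theorem \ref{t3}}\label{p3}

Two of the bounds need no hypothesis. In the finite problem, an algorithm must
read a positive fraction of the input, since all the weight may be carried by
one unknown atom. For the sampling problem, consider the two probability
densities $1\pm C\eps P_1(s(o,\cdot))$. By \eqref{FH}, their potentials are
$\gamma_0\pm C\eps\gamma_1P_1(s(o,\cdot))$, and $\gamma_1\ne0$ by
Lemma~\ref{nonzero}. For $C$ large they have no common $\eps$-mean, while their
relative entropy is $\cO(\eps^2)$. By Pinsker's inequality, a number of samples
of order $\eps^{-2}$ is necessary.

It remains to establish the exponents $k$ and $m/(c+1)$ on $\KK P^k$, for
$k\ge2$. Consider a formula with $N$ variables and distinct clauses of length
at most $q$. In what follows $q$ is fixed and $N\to\infty$. We first turn the
formula into a trigonometric polynomial with few terms.

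\begin{lem}\label{sat}
In time polynomial in $N$, one can construct an integer $Q=2^{N/m+o(N)}$, a
decoding of the points of $Q^{-1}\ZZ^m$ into assignments of the variables, and
a function
\[
T(\vartheta)=b_0+\sum_{j=1}^Sb_j\cos(2\pi\xi_j\cdot\vartheta-\varphi_j),
\qquad\vartheta\in\RR^m,
\]
with the following properties.
\begin{enumerate}
\item[(a)] The numbers $S$ and $|b_j|$ are $N^{\cO(1)}$, and the $b_j$ and
$\varphi_j$ are computable in polynomial time. The $\xi_j$ belong to
$\ZZ^m\setminus\{0\}$, and $Q\le\max_j|\xi_j|\le q\sqrt m\,Q$.
\item[(b)] If the formula is satisfiable, then $T$ vanishes at some point of
$[0,1)^m$.
\item[(c)] If $T(\vartheta)<1/2$, then any point of $Q^{-1}\ZZ^m$ nearest to
$\vartheta$ is decoded into a satisfying assignment.
\end{enumerate}
\end{lem}
\begin{pf}
Let $l:=\lceil2\log_2N\rceil$. For $N$ large there are at least $N$ primes
between $2^l$ and $2^{l+1}$. Take $\lceil N/(ml)\rceil$ of them and let $Q$ be
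their product. Then $2^{N/m}\le Q\le2^{N/m+o(N)}$. For $u\in\ZZ^m$, the $l$
lowest binary digits of the residues of the $u_i$ modulo these primes provide
at least $N$ bits. The first $N$ of them are the assignment attached to $u/Q$.
By the Chinese remainder theorem, every assignment is obtained from some
$u\in\{0,\dots,Q-1\}^m$.

The indicator that a given clause is violated depends on at most $q$ residues.
So it is a function on an abelian group of cardinality $N^{\cO(1)}$. Expand it
in characters, with coefficients of modulus at most $1$. A character has the
form $\exp(2\pi i\sum n_{i,p}u_i/p)$, where the sum is over at most $q$ pairs
of an index $i$ and a prime $p$, and $0\le n_{i,p}<p$. With $\vartheta=u/Q$ it
equals $\exp(2\pi i\,\xi\cdot\vartheta)$, where
$\xi_i=\sum_pn_{i,p}Q/p$ is an integer in $[0,qQ]$. Take real parts and sum
over the $N^{\cO(1)}$ clauses. We get a trigonometric polynomial $T_0$ which
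counts the violated clauses at the points of $Q^{-1}\ZZ^m$. It is
$KQ$-Lipschitz for an explicit positive integer $K=N^{\cO(1)}$. Define
\[
T(\vartheta):=T_0(\vartheta)+K^2\sum_{i=1}^m\big(1-\cos(2\pi Q\vartheta_i)\big).
\]
Properties (a) and (b) are clear. Let $\vartheta'$ be a point of $Q^{-1}\ZZ^m$
nearest to $\vartheta$, and $d:=Q|\vartheta-\vartheta'|$. Since
$1-\cos(2\pi t)\ge8t^2$ for $|t|\le1/2$,
\[
T(\vartheta)\ge T_0(\vartheta')-Kd+8K^2d^2\ge T_0(\vartheta')-1/32.
\]
As $T_0(\vartheta')$ is a non-negative integer, (c) follows.
\end{pf}

Note that any fixed power of $N$ is $Q^{o(1)}$. The next result transfers $T$
to the manifold.

\begin{pro}\label{reduction}
Fix a rational $\iota>0$. In time $Q^{c(1+2\iota)+o(1)}$, one can construct a
probability measure $\nu$ on $\KK P^k$ with $n\le Q^{c(1+2\iota)+o(1)}$ atoms,
described by numbers with $\cO(\ln Q)$ digits, and an accuracy $\eps$ of order
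$Q^{-(c+1)(1+2\iota)}$, with the following property for $N$ large. If the
formula is satisfiable, then a satisfying assignment can be computed in time
$N^{\cO(1)}$ from any $\eps$-mean of $\nu$.
\end{pro}
\begin{pf}
Let $\sigma$ be a power of $2$ within a factor $2$ of $Q^{-\iota}$. Choose an
even $J$ with $\iota J\ge(c+1)(1+2\iota)$. Put
\[
\lambda_j:=\frac{2\pi|\xi_j|}\sigma,\qquad\lambda:=\max_j\lambda_j,\qquad
h:=\frac\sigma\lambda,\qquad B:=\max_{j\ge1}|b_j|\ge1.
\]
Then $\lambda_j\ge1/\sigma$, $\lambda$ is of order $Q^{1+\iota}$, and $h$ is of
order $Q^{-1-2\iota}$. For $1\le j\le S$, let $\mu_j$ be the measure of
Proposition~\ref{wave} with direction $\xi_j/|\xi_j|$, frequency $\lambda_j$,
phase $\varphi_j$, step $h$ and amplitude
\[
b=\frac{b_j}B\Big(\frac{\lambda_j}\lambda\Big)^{c+1}.
\]
Let $\mu:=S^{-1}\sum_j\mu_j$. It has $Q^{c(1+2\iota)+o(1)}$ atoms at most, and
its mass lies in $[1/C_1,C_1]$. Let $W$ be the average of the corresponding
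functions, so that $\Gamma/C_1\le W\le C_1\Gamma$. By \eqref{far},
\begin{equation}\label{far2}
U_\mu=C_0+W+\cO(\sigma)\qquad\text{on }M.
\end{equation}
By \eqref{near}, for $|z|\le1/4$,
\begin{equation}\label{near2}
U_\mu(x)=C_0+W(x)+A\big(T(z/\sigma)-b_0+E(z)\big),
\end{equation}
where
\[
A:=\frac{a}{SB\lambda^{c+1}}=Q^{-(c+1)(1+\iota)+o(1)},\qquad
|E(z)|\le CSB(|z|^2+\sigma).
\]
Take for $\eps$ a power of $2$ within a factor $2$ of $Q^{-(c+1)(1+2\iota)}$, so
that $\eps=o(A)$. Define $\nu$ by normalizing $\mu$ and rounding its atoms and
weights to $\cO(\ln Q)$ digits, in such a way that the potential moves by at
most $\eps$. An $\eps$-mean $x$ of $\nu$ then satisfies
$U_\mu(x)\le\min U_\mu+o(A)$.

Assume that the formula is satisfiable. Let $\vartheta^*\in[0,1)^m$ be a zero
of $T$. At the point $z^*=\sigma\vartheta^*$ we have $W=\cO(\sigma^J)=o(A)$ and
$E=o(1)$. Hence
\begin{equation}\label{upper}
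U_\mu(x)\le C_0-Ab_0+o(A).
\end{equation}
Comparing with \eqref{far2}, we get $W(x)=o(1)$, so that $x=[1:z]$ with
$|z|\le1/4$. As $T$ and $E$ are bounded by $N^{\cO(1)}$ there, \eqref{near2} and
\eqref{upper} give $W(x)\le AN^{\cO(1)}$. Thus $|z|$ is at most a fixed negative
power of $Q$, and therefore $E(z)=o(1)$. Using \eqref{near2} and \eqref{upper}
once more, together with $W\ge0$, we obtain $T(z/\sigma)\le o(1)$. This remains
true if $z$ is rounded to $\cO(\ln Q)$ digits. By Lemma~\ref{sat}(c), rounding
$z/\sigma$ to $Q^{-1}\ZZ^m$ yields a satisfying assignment.
\end{pf}

We can now conclude. Suppose that the finite problem can be solved in time
$\tO(n^{k-\eta})$, with $0<\eta<1$. Run this algorithm on the instance of
Proposition~\ref{reduction}, decode its output, and accept if the resulting
assignment satisfies the formula. An unsatisfiable formula is never accepted,
and a satisfiable one is accepted with probability at least $2/3$. Since
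$k-\eta>1$, the total time is
\[
Q^{c(1+2\iota)(k-\eta)+o(1)}=2^{(1+2\iota)(1-\eta/k)N+o(N)}.
\]
For $\iota$ small this is $\cO(2^{(1-\delta)N})$, with $\delta>0$ independent of
$q$. This contradicts SETH.

Suppose next that the sampling problem can be solved in time
$\cO(\eps^{-m/(c+1)+\eta})$. Once $\nu$ and its cumulated weights are stored, a
sample is drawn in time $N^{\cO(1)}$. The same procedure then takes time
\[
Q^{c(1+2\iota)+o(1)}+Q^{(1+2\iota)(m-\eta(c+1))+o(1)}.
\]
Since $c\le m/2$, this is again $\cO(2^{(1-\delta)N})$ for $\iota$ small, with
$\delta>0$ independent of $q$. The proof of Theorem~\ref{t3} is complete.
\hfill$\blacksquare$

\begin{rem}
The codimension of the cut locus does not determine the exponents on all
manifolds. On the torus $\RR^m/\ZZ^m$ it is $1$, yet the Fr\'echet functional is
a sum of $m$ functionals on circles. In Proposition~\ref{wave} it was essential
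that waves be available in every direction. We do not know the optimal
exponents for symmetric spaces of higher rank, such as Grassmannians, where
Theorem~\ref{t1} gives an upper bound. The lower bounds were only proved for
$p=2$, and the one in terms of $n$ uses unequal weights.
\end{rem}

\begin{rem}
The gain over \cite{AM} has a price. The annealing process of Arnaudon and
Miclo keeps a single point in memory and only asks for a continuous cost,
while our algorithms store their samples and use more regularity. The
algorithm of Theorem~\ref{t1} is elementary. Those of Theorem~\ref{t2} carry
large powers of logarithms, which we have not tried to reduce.
\end{rem}

\end{document}
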